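\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\cF{{\mathcal F}}
\newcommand\cH{{\mathcal H}}
\newcommand\cN{{\mathcal N}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cT{{\mathcal T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainagain}{Theorem \ref{main}}
\newtheorem*{cliqueagain}{Theorem \ref{clique}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title{$t$-wise Berge hypergraphs and queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $t$-wise Berge copy of a graph $F$ has $t$ hyperedges through each edge of $F$, with no hyperedge used twice. Gerbner, Nagy, Patk\'os and Vizer bounded the Tur\'an number of these hypergraphs in terms of the blue cliques, the red edges and the non-edges of an $F$-free blue-red graph.

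We prove their theorem in three short paragraphs, by letting the hyperedges push each other out of queues of length $t$. The proof uses no maximum matching, no alternating paths and no earlier result. We also shorten the deduction of their exact result for cliques.
\end{abstract}

\section{Introduction}

Tur\'an problems are much better understood for graphs than for hypergraphs, so it is useful to be able to turn a hypergraph problem into a graph problem. This can often be done when the forbidden hypergraphs arise by enlarging the edges of a graph. The basic example is that of Berge copies, defined for arbitrary graphs by Gerbner and Palmer \cite{gp1}. Gerbner, Nagy, Patk\'os and Vizer \cite{gnpv} introduced two versions with multiplicities.

\begin{defn}
A hypergraph $\cF$ is a \textit{$t$-heavy} copy of a graph $F$ if one can place $F$ on the vertex set of $\cF$ and choose, for every edge $e$ of $F$, a set of $t$ hyperedges containing $e$. It is a \textit{$t$-wise Berge} copy of $F$ if this can be done so that the chosen sets partition $E(\cF)$. The families of $r$-uniform copies of these two kinds are written $\mathbb{H}_t^rF$ and $\mathbb{B}_t^rF$, respectively.
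\end{defn}

Ordinary Berge copies are the $1$-wise Berge copies. We write $ex_r(n,\mathbb{F})$ for the maximum number of hyperedges of an $r$-uniform $n$-vertex hypergraph containing no member of the family $\mathbb{F}$. Since $t$-wise Berge copies are $t$-heavy, $ex_r(n,\mathbb{H}_t^rF)\le ex_r(n,\mathbb{B}_t^rF)$.

Let $\cN(K_r,G)$ be the number of $r$-cliques of a graph $G$. A \textit{blue-red graph} is a graph $G$ whose edges are split between two spanning subgraphs $G_{blue}$ and $G_{red}$. The main general result of \cite{gnpv} (Theorem 1.6 there) is the following.

\begin{theorem}[Gerbner, Nagy, Patk\'os, Vizer \cite{gnpv}]\label{main}
Let $r\ge 2$ and $t,n\ge 1$, and let $F$ be a graph with at least one edge. Then some $F$-free blue-red graph $G$ on $n$ vertices satisfies
\begin{equation}\label{bound}
ex_r(n,\mathbb{B}_t^rF)\le \cN(K_r,G_{blue})+t|E(G_{red})|+(t-1)\left(\binom{n}{2}-|E(G)|\right).
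\end{equation}
\end{theorem}

The case $t=1$ is due to Gerbner, Methuku and Palmer \cite{gmp} and, independently, to F\"uredi, Kostochka and Luo \cite{fkl}. All the earlier proofs we know of, including a recent short one for $t=1$ by Zhao, Cheng and Gerbner \cite{zcg}, rest on augmenting paths or on Hall's theorem. Our aim is to give a direct proof that needs neither.

Theorem \ref{main} is sharp for cliques. Let $T=\cT^2(n,k-1)$ be the Tur\'an graph, that is, the complete $(k-1)$-partite graph on $n$ vertices with parts as equal as possible. The hypergraph $\cQ_t^r(n,k-1)$ of \cite{gnpv} consists of the $r$-cliques of $T$ and, for every pair $\{u,v\}$ inside a part, of $t-1$ further hyperedges. Each of these is the union of $\{u,v\}$ and an $(r-2)$-clique of $T$ avoiding that part. We state Theorem 1.8 of \cite{gnpv} with the condition on $n$ made explicit.

\begin{theorem}[Gerbner, Nagy, Patk\'os, Vizer \cite{gnpv}]\label{clique}
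Let $k>r>2$ and $t\ge 1$. If $n\ge 2$ and $\cN(K_r,T)\ge t|E(T)|$, in particular if $n$ is large enough, then
\[ex_r(n,\mathbb{B}_t^rK_k)=ex_r(n,\mathbb{H}_t^rK_k)=|\cQ_t^r(n,k-1)|.\]
\end{theorem}

The asymptotic result of \cite{gnpv} on paths and cycles is obtained there from a separate short recursion and known bounds for $t=1$, and we do not revisit it.

\bigskip

Section 2 contains the proof of Theorem \ref{main}, and in Section 3 we deduce Theorem \ref{clique}. Both sections are self-contained.

\bigskip

Throughout, a \textit{pair} is a set of two vertices, and the pairs of a hyperedge are those contained in it. We identify a clique with its vertex set.

\section{The general bound}

Let us first describe the earlier arguments. The proof of Theorem \ref{main} in \cite{gnpv}, modeled on \cite{gmp}, takes a largest subgraph with prescribed degree bounds in the incidence graph of hyperedges and pairs. Alternating paths are then used to sort the hyperedges into five classes and the pairs into four. The proof in \cite{fkl} takes a largest system of distinct representative pairs and applies Hall's theorem twice. The simplest earlier argument we know of is in the proof of \cite[Lemma 2.2(ii)]{zcg}. It takes a maximum matching and gives one color to the pairs that can be reached by alternating paths from unmatched hyperedges. These pairs are matched because there is no augmenting path. That argument is written for $t=1$, but it extends to all $t$ if every pair is taken in $t$ copies.

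Our proof is closer to the greedy procedure that gives a weaker bound in \cite[Proposition 2.7]{gnpv}, following Gerbner and Palmer \cite{gp2}. There every pair accepts hyperedges until it has $t$ of them, and refuses all later ones. We let every pair keep the \emph{last} $t$ hyperedges that came to it instead. Then nothing has to be maximized, and the coloring can be read off from the process. Displacing an occupant, which then tries its next option, is an idea familiar from the algorithm of Gale and Shapley \cite{gs} and from cuckoo hashing \cite{pr}. Taking options in cyclic order and looking at what is visited infinitely often is standard in the study of rotor walks \cite{rotor}.

\begin{mainagain}
Let $r\ge 2$ and $t,n\ge 1$, and let $F$ be a graph with at least one edge. Then some $F$-free blue-red graph $G$ on $n$ vertices satisfies
\[ex_r(n,\mathbb{B}_t^rF)\le \cN(K_r,G_{blue})+t|E(G_{red})|+(t-1)\left(\binom{n}{2}-|E(G)|\right).\]
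\end{mainagain}

\begin{proof}
We bound the size of an arbitrary $\mathbb{B}_t^rF$-free $r$-uniform hypergraph $\cH$ on $n$ vertices. Give every pair an initially empty queue with room for $t$ hyperedges, and go through the list of hyperedges over and over, forever. Whenever we come to a hyperedge that is in no queue, it joins the queue of one of its own pairs; if that queue was full, its oldest member drops out. Each hyperedge uses its $\binom r2$ pairs in turn, in a fixed cyclic order.

Let $G$ be the graph of the pairs whose queues ever become full. Queues never get shorter, so at some moment all these queues are full together. They are disjoint, so a copy of $F$ in $G$ would give a $t$-wise Berge copy of $F$ in $\cH$. Thus $G$ is $F$-free. Color a pair blue if its queue is joined infinitely often (such a pair is an edge of $G$), and color the other edges of $G$ red.

A hyperedge that drops out infinitely often joins the queue of each of its pairs infinitely often, so it is a blue $r$-clique. Every other hyperedge eventually stays in one queue for good. This is not the queue of a blue pair, since $t$ further arrivals would push the hyperedge out. At most $t$ hyperedges stay for good at each red edge, and at most $t-1$ at each non-edge of $G$. Adding these up gives the bound.
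\end{proof}

The process has finitely many states, so it is eventually periodic, and ``infinitely often'' may be read as ``at least once in each period''.

\section{Cliques}

For $t=1$ and large $n$, Theorem \ref{clique} follows from the work of Mubayi \cite{mub} and Pikhurko \cite{pik} on expansions of cliques. The proofs in \cite{gmp} for $t=1$ and in \cite{gnpv} for all $t$ maximize the right-hand side of \eqref{bound} by adapting Zykov's symmetrization \cite{zykov} to blue-red graphs. In \cite{gnpv} vertices are symmetrized first, then whole parts, and a recoloring argument follows.

The colors can be avoided. Put
\[f(G)=\cN(K_r,G)-t|E(G)|.\]
Since $|E(G_{red})|=|E(G)|-|E(G_{blue})|$, the right-hand side of \eqref{bound} equals
\begin{equation}\label{split}
(t-1)\binom n2+|E(G)|+f(G_{blue}).
\end{equation}
Each of the last two terms depends on a single uncolored $K_k$-free graph, and we bound them separately. The lemma we need is not new: it follows from the theorem of Goodarzi \cite{goo} that the Tur\'an graph maximizes the ratios of consecutive clique counts. We include a direct proof, along the lines of the usual symmetrization proof of Tur\'an's theorem (see \cite{az}).

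\begin{lemma}\label{symm}
Let $k>r\ge 2$ and $t\ge 0$. Every $K_k$-free graph $G$ on $n$ vertices satisfies $f(G)\le\max\{0,f(T)\}$.
\end{lemma}

\begin{proof}
Among the $K_k$-free $n$-vertex graphs that maximize $f$, let $G$ have the fewest edges. If it has none, then $f(G)=0$, so assume that it has an edge. For a vertex or an edge $S$, let $w(S)$ be the number of $r$-cliques containing $S$ minus $t$ times the number of edges containing $S$. Deleting an edge $uv$ changes $f$ by $-w(uv)$, hence $w(uv)>0$.

A \textit{twin} of a vertex $x$ is a new vertex with the same neighborhood as $x$. Adding twins creates no $K_k$. If $u$ and $x$ are non-adjacent, then replacing $u$ by a twin of $x$ changes $f$ by $w(x)-w(u)$. As their roles can be exchanged, $w(u)=w(x)$. If $x$ were adjacent to neither end of an edge $uv$, then replacing both $u$ and $v$ by twins of $x$ would change $f$ by
\[2w(x)-w(u)-w(v)+w(uv)=w(uv)>0,\]
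which is impossible. So $G$ is complete multipartite. Allowing empty parts, we may say that it has exactly $k-1$ parts.

Suppose that two parts satisfy $|A|\ge |B|+2$. Let $c$ be the number of $(r-2)$-cliques avoiding $A\cup B$, where $c=1$ if $r=2$. Take an edge $uv$ with $u\in A$, and with $v\in B$ unless $B$ is empty. At most $c$ of the $r$-cliques contain $uv$, so $c-t\ge w(uv)>0$. Moving a vertex from $A$ to $B$ does not affect the edges and cliques with at most one vertex in $A\cup B$, and it increases $|A||B|$ by $|A|-|B|-1$. Thus it changes $f$ by $(|A|-|B|-1)(c-t)>0$, a contradiction. Hence $G$ is isomorphic to $T$.
\end{proof}

The case $r=2$, $t=0$ of the lemma is Tur\'an's bound $|E(G)|\le |E(T)|$. Using this for the middle term of \eqref{split} and the lemma for the last term, we recover \cite[Corollary 3.2]{gnpv} from Theorem \ref{main}.

\begin{corollary}\label{upper}
For $k>r\ge 2$ and all $t,n\ge 1$,
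\[ex_r(n,\mathbb{B}_t^rK_k)\le (t-1)\binom n2+|E(T)|+\max\{0,f(T)\}.\]
\end{corollary}

It remains to compare this with the construction.

\begin{cliqueagain}
Let $k>r>2$ and $t\ge 1$. If $n\ge 2$ and $\cN(K_r,T)\ge t|E(T)|$, in particular if $n$ is large enough, then
\[ex_r(n,\mathbb{B}_t^rK_k)=ex_r(n,\mathbb{H}_t^rK_k)=|\cQ_t^r(n,k-1)|.\]
\end{cliqueagain}

\begin{proof}
The condition says that $f(T)\ge 0$. It holds for large $n$, because $\cN(K_r,T)\ge\lfloor n/(k-1)\rfloor^r$ and $r>2$. Given a part $A$, every $r$-clique of $T$ is the union of an edge and an $(r-2)$-clique avoiding $A$. So there are at least $\cN(K_r,T)/|E(T)|\ge t$ such $(r-2)$-cliques, and $\cQ_t^r(n,k-1)$ exists.

Each hyperedge of $\cQ_t^r(n,k-1)$ that is not a clique of $T$ contains exactly one pair lying inside a part. Hence every such pair is in exactly $t-1$ hyperedges. Any $k$ vertices include such a pair, so the hypergraph is $\mathbb{H}_t^rK_k$-free. Its size is
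\[\cN(K_r,T)+(t-1)\left(\binom n2-|E(T)|\right)=(t-1)\binom n2+|E(T)|+f(T),\]
which is the upper bound in Corollary \ref{upper}. Since $ex_r(n,\mathbb{H}_t^rK_k)\le ex_r(n,\mathbb{B}_t^rK_k)$, both Tur\'an numbers are equal to this size.
\end{proof}

\end{document}
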